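\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assump}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\That}{\widehat{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Identification under Arbitrary Support Restrictions in Linear Models with Measurement Error and Invalid Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A researcher usually knows which values her treatment can take, even when she measures it badly. DiTraglia and Garc\'ia-Jimeno (2021) find the sharp identified set linking measurement error, treatment endogeneity and instrument invalidity when there is one instrument and the support of the treatment is unrestricted. We remove both conditions. For every closed support, bounded or not, and any number of instruments, we characterize the sharp identified set exactly, including its boundary. For a binary treatment this answers a question that they leave open, and shows that their region for the mis-classification probabilities is never sharp. We then classify all supports. Their range for the reliability of the measurement remains sharp for every distribution of the data if and only if the support is not porous. For a two-point support the sharp range is an interval that is typically shorter. For every other support it can be disconnected.
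\end{abstract}

\begin{flushright}
\small\emph{``Est modus in rebus, sunt certi denique fines.''}\\ Horace, \emph{Satires} I.1
\end{flushright}

\section{Introduction}

Of all the beliefs that a researcher brings to a regression, the least controversial usually concerns the values that the treatment can take. A child attends school or does not, a family has a whole number of children, and a population share lies between zero and one. When the treatment is observed, such knowledge adds nothing to the data. When it is mis-measured, the same knowledge becomes an identifying restriction. We determine exactly what this restriction delivers in the linear model
\begin{align}
y &= \beta T^* + \bx'\boldsymbol{\gamma} + u, \label{eq:y}\\
T^* &= \boldsymbol{\pi}'z + \bx'\boldsymbol{\eta} + v, \label{eq:first}\\
T &= \tau + (1+\psi)T^* + w. \label{eq:T}
\end{align}
The treatment $T^*$ is unobserved, possibly endogenous, and known to lie in a closed set $S\subseteq\R$. We observe an outcome $y$, a measurement $T$, controls $\bx$, and a vector $z$ of $k$ instruments that may all be invalid.

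DiTraglia and Garc\'ia-Jimeno (2021), henceforth DG, showed that measurement error, endogeneity and instrument invalidity cannot be chosen separately in this model. Their main theorem gives the sharp identified set when $S=\R$ and $k=1$. In that set the reliability $\kappa$ of the measurement ranges over $(L,1]$, where $L$ is a partial $R^2$, while $\tau$ and $\psi>-1$ are free. For $S=\{0,1\}$ they derive further necessary conditions and leave their sharpness open. They mention general discrete supports and multiple instruments without pursuing them.

Theorem \ref{thm:main} gives the sharp identified set for every closed $S$ and every $k$. The support enters through a variance bound and a family of inequalities that can be checked by solving one convex program. Theorem \ref{thm:binary} solves the binary case. The sharp set of mis-classification probabilities is star-shaped, and it is strictly smaller than DG's region for \emph{every} distribution to which their analysis applies. In an example with a closed form, DG's bounds allow an error rate of up to 14.6 percent where the sharp bound is 4.6 percent.

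One might hope that a support restriction does no more than raise $L$ to a new threshold. Theorem \ref{thm:three} settles this for all closed supports. For counts, intervals and all other non-porous sets, the threshold does not move. For two-point sets the hope is correct. For every remaining support, including every finite set with three or more points, it is false.

Lower bounds on reliability in terms of an $R^2$ are classical; see Klepper and Leamer (1984). For binary regressors, Bollinger (1996), Frazis and Loewenstein (2003) and DiTraglia and Garc\'ia-Jimeno (2019) obtain bounds from conditional independence or conditional mean restrictions. Our baseline, like that of DG, restricts only covariances, so the gains we report need no new assumption. The linear relations among the exclusion violations of several instruments are familiar from Small (2007) and Masten and Poirier (2021).

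Our use of convex duality follows the support function approach of Ekeland, Galichon and Henry (2010) and Beresteanu, Molchanov and Molinari (2011), which Fankhauser and Peled (2026) extend to infinitely many moments. For compact $S$, the existence of some exact description by inequalities is what this literature would lead one to expect. With unbounded latent variables, the general methods of Schennach (2014) and Li (2026) describe a possibly larger set, on which the moment conditions hold only in a limit. We show that no such gap arises here with one treatment, although it can with two. Our constructions use the mean-preserving rounding that underlies dual quantization (Pag\`es and Wilbertz, 2012). To our knowledge, Theorems \ref{thm:main}--\ref{thm:three} are new.

Section \ref{sec:set} derives the identified set, and Section \ref{sec:binary} specializes it to a binary treatment. Section \ref{sec:which} classifies supports, Section \ref{sec:example} gives the example, and Section \ref{sec:conclusion} concludes with an extension to several treatments. Proofs are in the appendix.

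\section{The Identified Set}\label{sec:set}

We proceed in two steps. The first reduces identification to the existence of one random variable with prescribed support and second moments. The second determines when this variable exists.

\subsection{Model and Assumptions}

All variables have finite second moments, and $\bx$ includes a constant. Let $P$ be the law of $(y,T,z,\bx)$, and let $\varepsilon,\xi,\zeta$ be the residuals from projecting $y,T,z$ on $\bx$. Write $s_{11}=\Var(\varepsilon)$, $s_{22}=\Var(\xi)$ and $r_{12}=\Cor(\varepsilon,\xi)$. Let $r_{13}$ and $r_{23}$ be the $k$-vectors of correlations of $\zeta$ with $\varepsilon$ and with $\xi$. Like DG, we assume throughout that $P$ is \emph{regular}: $\Var(\varepsilon,\xi,\zeta)$ is positive definite and $r_{23}\neq0$.

Let $\cH_0$ be the linear span of the components of $(y,z,\bx)$, and let $\That$ be the projection of $T$ on $\cH_0$. Define $L$ by
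\[
\E(T-\That)^2=s_{22}(1-L).
\]
Then $0<L<1$, $L\ge r_{12}^2$, and $\That$ is not constant. When $k=1$, $L$ is DG's lower bound.

\begin{assump}[Model]\label{a:model}
Equations \eqref{eq:y}--\eqref{eq:T} hold, where
\begin{enumerate}[(i)]
\item $\E[\bx u]=0$;
\item \eqref{eq:first} is the projection of $T^*$ on $(z,\bx)$, and $\boldsymbol{\pi}\ne0$;
\item \eqref{eq:T} is the projection of $T$ on $(1,T^*)$, and $\psi>-1$;
\item $\Var(u,v,\zeta)$ is positive definite.
\end{enumerate}
\end{assump}

Fix a closed linear space $\cH\supseteq\cH_0$ of square-integrable functions of $(y,z,\bx)$.

\begin{assump}[Non-differential Error]\label{a:nondiff}
$\E[wh]=0$ for all $h\in\cH$.
\end{assump}

\begin{assump}[Support]\label{a:support}
$T^*\in S$ almost surely, where $S\subseteq\R$ is closed and has at least two points.
\end{assump}

With $\cH=\cH_0$, Assumptions \ref{a:model} and \ref{a:nondiff} are those of DG. Indeed, their non-differential condition says that $w$ is uncorrelated with $(u,z,\bx)$, and $w$ is uncorrelated with $T^*$ by construction. Larger spaces express stronger beliefs, such as $\E[w|\bx]=0$ or $\E[w|y,z,\bx]=0$. A parameter value is in the \emph{sharp identified set} if some joint law of $(y,T,z,\bx,T^*)$ with marginal $P$ satisfies the three assumptions at that value.

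\subsection{Signals and Parameters}

Let $\xi^*$ be the residual from projecting $T^*$ on $\bx$. We use DG's parameters
\[
\kappa=1-\Var(w)/s_{22},\qquad \rho_{u\xi^*}=\Cor(u,\xi^*),\qquad \rho_{u\zeta}=\big(\Cor(u,\zeta_j)\big)_{j\le k},
\]
where our $\kappa$ is their $\widetilde\kappa$. Call a random variable $V$, defined jointly with the observables, a \emph{signal with noise variance $\sigma^2$} if
\begin{equation}\label{eq:signal}
\E[Vh]=\E[Th]\ \text{ for all }h\in\cH,\qquad \E[VT]=\E[V^2]=\E[T^2]-\sigma^2 .
\end{equation}
Equivalently, $T-V$ has variance $\sigma^2$ and is orthogonal to $\cH$ and to $V$. The leading example is $V=\tau+(1+\psi)T^*$.

\begin{pro}\label{pro:reduce}
A vector $(\beta,\rho_{u\zeta},\rho_{u\xi^*},\kappa,\psi,\tau)$ is in the sharp identified set if and only if $\psi>-1$, $|\rho_{u\xi^*}|<1$, $\kappa\in(L,1]$,
\begin{align}
\rho_{u\zeta}&=\frac{\rho_{u\xi^*}}{\sqrt\kappa}\,r_{23}-\left[\frac{1-\rho_{u\xi^*}^2}{\kappa(\kappa-r_{12}^2)}\right]^{1/2}(r_{12}r_{23}-\kappa r_{13}),\label{eq:rho}\\
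\beta&=\frac{1+\psi}{\kappa}\sqrt{\frac{s_{11}}{s_{22}}}\left\{r_{12}-\rho_{u\xi^*}\left[\frac{\kappa-r_{12}^2}{1-\rho_{u\xi^*}^2}\right]^{1/2}\right\},\label{eq:beta}
\end{align}
and some signal with noise variance $s_{22}(1-\kappa)$ takes its values in $\tau+(1+\psi)S$.
\end{pro}

Equation \eqref{eq:rho} is DG's formula, applied to each instrument. The support appears only in the last condition, to which we now turn.

\subsection{Joint Restrictions}

\begin{pro}\label{pro:exist}
Let $A\subseteq\R$ be closed and non-empty, and let $0\le\sigma^2<\Var(T)$. Put $\mu=\E T$, $\underline a=\inf A$ and $\overline a=\sup A$, allowing infinite values. A signal with values in $A$ and noise variance $\sigma^2$ exists if and only if
\begin{equation}\label{eq:range}
\underline a<\mu<\overline a,\qquad \Var(T)-\sigma^2\le(\mu-\underline a)(\overline a-\mu),
\end{equation}
and, for every $U=h+cT$ with $h\in\cH$ and $c\in\R$,
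\begin{equation}\label{eq:dist}
\E\,\dist(U,A)^2\le \E(U-T)^2+(2c-1)\sigma^2 .
\end{equation}
\end{pro}

Condition \eqref{eq:range} is the variance bound of Bhatia and Davis (2000). To interpret \eqref{eq:dist}, note that its right side equals $\E(U-V)^2$ for any signal $V$. No index of the observables can be closer to the signal than it is to the set in which the signal lies. The content of the proposition is that there are no other restrictions. Combining it with Proposition \ref{pro:reduce} gives our main result.

\begin{thm}\label{thm:main}
Let $S$ be any closed set with at least two points, and let $k\ge1$. Under Assumptions \ref{a:model}--\ref{a:support}, the sharp identified set for $(\beta,\rho_{u\zeta},\rho_{u\xi^*},\kappa,\psi,\tau)$ consists of the vectors such that
\begin{enumerate}[(i)]
\item $\psi>-1$, $|\rho_{u\xi^*}|<1$, $\kappa\in(L,1]$, and \eqref{eq:rho}--\eqref{eq:beta} hold;
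\item \eqref{eq:range} and \eqref{eq:dist} hold with $A=\tau+(1+\psi)S$ and $\sigma^2=s_{22}(1-\kappa)$.
\end{enumerate}
\end{thm}

DG's theorem is the case $S=\R$, $\cH=\cH_0$, $k=1$. Condition (ii) is then automatic, because the left side of \eqref{eq:dist} is zero and the right side is at least $(c-1)^2\sigma^2+(2c-1)\sigma^2=c^2\sigma^2$.

For any $S$, the left side of \eqref{eq:dist} minus the right side is concave in $(h,c)$. Checking \eqref{eq:dist} is therefore an unconstrained concave maximization, in finitely many variables when $\cH=\cH_0$. The single choice $U=\That$ already strengthens DG's bound on $\kappa$ to
\begin{equation}\label{eq:quant}
\kappa\ \ge\ L+\E\,\dist(\That,A)^2/s_{22}.
\end{equation}

Since (ii) does not involve $\rho_{u\xi^*}$, beliefs about endogeneity or instrument validity are still needed to bound $\beta$. When $S=\R$ even these beliefs leave the magnitude of $\beta$ undetermined, because $1+\psi$ is free. The next result says which supports restrict this factor.

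\begin{cor}\label{cor:scale}
Let $\mathcal L$ be the sharp identified set for $1+\psi$.
\begin{enumerate}[(i)]
\item If $S$ is bounded, then $\mathcal L$ is bounded away from zero.
\item If the distances between distinct points of $S$ are bounded away from zero, then $\mathcal L$ is bounded above.
\item If $T$ takes only two values, the converses of (i) and (ii) hold.
\item If $k=1$ and the instrument is valid, the sharp identified set for $\beta$ is $\beta_{IV}\mathcal L$, where $\beta_{IV}=\Cov(\varepsilon,\zeta)/\Cov(\xi,\zeta)$.
\end{enumerate}
\end{cor}

For a count treatment, (ii) and \eqref{eq:beta} show that any belief $|\rho_{u\xi^*}|\le\bar\rho<1$ yields finite bounds on $\beta$. There is no need to assume that the error is classical.

\section{The Case of a Binary Treatment}\label{sec:binary}

Let $T,T^*\in\{0,1\}$ and $p=\Pp(T=1)$. Write $\alpha_0=\Pp(T=1|T^*=0)$, $\alpha_1=\Pp(T=0|T^*=1)$ and $\alpha=(\alpha_0,\alpha_1)$. The signal is $\E[T|T^*]$. It takes the values $\alpha_0<1-\alpha_1$ and has mean $p$. Hence $\alpha\in[0,p)\times[0,1-p)$ and, as DG show, $\tau=\alpha_0$, $\psi=-(\alpha_0+\alpha_1)$ and
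\[
s_{22}(1-\kappa)=\sigma^2(\alpha)\equiv p(1-p)-(p-\alpha_0)(1-p-\alpha_1).
\]
The region derived in DG's Section 3 is
\[
\cA_0=\{\alpha\in[0,p)\times[0,1-p):\ \sigma^2(\alpha)<s_{22}(1-L)\}.
\]
Write $U_+=\max\{U,0\}$ and $U_-=\max\{-U,0\}$.

\begin{thm}\label{thm:binary}
The sharp identified set $\cA$ for $\alpha$ consists of the points of $\cA_0$ such that, for every $U=h+cT$ with $h\in\cH$ and $c\in\R$,
\begin{equation}\label{eq:binary}
\alpha_0\,\E U_-+\alpha_1\,\E U_+\ \le\ \E\big[TU_-+(1-T)U_+\big]+c\,\sigma^2(\alpha).
\end{equation}
Moreover, for every regular $P$:
\begin{enumerate}[(i)]
\item $0\in\cA$, and if $\alpha\in\cA$ then $\theta\alpha\in\cA$ for all $\theta\in[0,1]$;
\item $\cA_0\setminus\cA$ has non-empty interior.
\end{enumerate}
\end{thm}

When $c=0$, the right side of \eqref{eq:binary} is the loss from predicting $T$ by the sign of $h$, with mistakes weighted by $|h|$. If some index predicts $T$ well, then $T$ cannot contain much noise. Part (i) implies that the identified sets for $\kappa$ and $\psi$ are intervals. Part (ii) shows that DG's region is never sharp, even under their own assumptions.

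If $\cH$ contains all square-integrable functions of $(y,z,\bx)$, then \eqref{eq:binary} reduces to
\[
\alpha_0\le\Pp(T=1|y,z,\bx)\le1-\alpha_1,
\]
a bound of the kind used by Frazis and Loewenstein (2003). For necessity, take $c=0$ and let $\pm h$ be an indicator. For sufficiency, draw $T^*$ with conditional success probability $[\Pp(T=1|y,z,\bx)-\alpha_0]/(1+\psi)$ and mis-classify it at rates $\alpha$.

\section{Which Supports Restrict Measurement Error?}\label{sec:which}

Let $\cK$ be the sharp identified set for $\kappa$. By Theorem \ref{thm:main}, the sharp set for DG's triple $(\rho_{u\zeta},\rho_{u\xi^*},\kappa)$ is the graph of \eqref{eq:rho} over $(-1,1)\times\cK$. It remains to describe $\cK$.

A set $S$ is \emph{porous} if there is a $\delta>0$ such that every bounded interval $I$ contains an open subinterval of length $\delta|I|$ that misses $S$. Finite sets and the Cantor set are porous. The non-negative integers are not, and neither is any set that contains an interval.

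\begin{thm}\label{thm:three}
Let $\cH=\cH_0$, and consider regular laws $P$ under which $T\in S$.
\begin{enumerate}[(a)]
\item If $S$ is not porous, then $\cK=(L,1]$ for every $P$.
\item If $S$ has two points, then $\cK=(L,1]$ when $\That$ takes only two values. Otherwise $\cK=[L_2,1]$ for some $L_2>L$.
\item If $S$ is porous and has at least three points, there is a $P$, with one instrument and finitely many controls, for which $\cK$ is not an interval.
\end{enumerate}
\end{thm}

Thus DG's description of the triple is sharp for all $P$ exactly when $S$ is not porous. This covers counts, shares and censored treatments, none of which their theorem allows. In case (c), which includes every ordinal scale with three or more categories, the data can be consistent with no measurement error and with some positive amount, yet rule out an amount in between. Checking the endpoints of a researcher's interval of beliefs about $\kappa$ is then not enough.

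\section{An Example in Closed Form}\label{sec:example}

Suppose that $T$ and $T^*$ are binary and $\cH=\cH_0$. Given $T$, let the non-constant components of $(y,z,\bx)$ be jointly normal, with a non-singular covariance matrix that does not depend on $T$. Let $\Delta>0$ be the Mahalanobis distance between the two conditional means. Put $p^*=(p-\alpha_0)/(1-\alpha_0-\alpha_1)$. Let $I(q)$ be the standard normal density at the $q$th standard normal quantile, with $I(0)=I(1)=0$.

\begin{pro}\label{pro:normal}
In this design, $\alpha\in[0,p)\times[0,1-p)$ belongs to $\cA$ if and only if
\[
\Delta\,\sigma^2(\alpha)\le(1-\alpha_0-\alpha_1)\left[p\,I\!\left(\frac{\alpha_0(1-p^*)}{p}\right)+(1-p)\,I\!\left(\frac{\alpha_1p^*}{1-p}\right)\right].
\]
\end{pro}

Take $p=1/2$ and symmetric mis-classification, $\alpha_0=\alpha_1=a$. The sharp condition is $\Delta a(1-a)\le(1-2a)I(a)$, whereas DG's is $a(1-a)<1/(4+\Delta^2)$. The table compares the two. Its last two columns assume one valid instrument, so that $\beta=(1-2a)\beta_{IV}$.

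\begin{center}
\begin{tabular}{ccccc}
\hline
&\multicolumn{2}{c}{Upper bound on $a$}&\multicolumn{2}{c}{Lower bound on $\beta/\beta_{IV}$}\\
$\Delta$&DG&Sharp&DG&Sharp\\ \hline
1&0.276&0.212&0.45&0.58\\
2&0.146&0.046&0.71&0.91\\
3&0.084&0.003&0.83&0.99\\ \hline
\end{tabular}
\end{center}

\section{Conclusion and Extensions}\label{sec:conclusion}

With one treatment, the identifying content of any support restriction is summarized by \eqref{eq:range} and \eqref{eq:dist}. We close by asking how far such a description extends to several treatments.

Let $T,T^*,\beta\in\R^d$, and replace $1+\psi$ by an invertible matrix $\Lambda$. Take $\cH=\cH_0$. Keep the other assumptions except instrument relevance, which is a condition on $P$ alone. Put $\Sigma_w=\Var(w)$, $\Sigma_\chi=\Var(T-\That)$, $Q=\E[TT']-\Sigma_w$ and $A=\tau+\Lambda S$.

\begin{pro}\label{pro:vector}
Let $S=K\times\R^{d-j}$, where $0\le j\le d$ and $K\subset\R^j$ is compact and non-empty. Then $(\beta,\tau,\Lambda,\Sigma_w)$ is in the sharp identified set if and only if $0\preceq\Sigma_w\prec\Sigma_\chi$ and
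\begin{equation}\label{eq:vector}
\E\sup_{a\in A}\big\{a'(h+CT)+a'Ma\big\}\ \ge\ \E[T'h]+\tr[(C+M)Q]
\end{equation}
for all $h\in\cH_0^d$ and all $d\times d$ matrices $C$ and $M$. For $S=[0,\infty)^2$ these conditions are necessary but not sufficient.
\end{pro}

The endogeneity and invalidity parameters then follow from $\xi^*=\Lambda^{-1}(\xi-w)$ and $u=\varepsilon-\beta'\xi^*$. The proposition covers any mix of categorical, bounded and unrestricted treatments. Its last statement shows that the exactness of Theorem \ref{thm:main} for all closed supports is special to one dimension.

We do not characterize the sharp set for other unbounded supports when $d\ge2$, and we do not address inference. Our restrictions depend on $P$ through more than its covariance matrix, so DG's Bayesian procedure would require a posterior for $P$ itself.

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
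\item Beresteanu, A., Molchanov, I., Molinari, F., 2011. Sharp identification regions in models with convex moment predictions. Econometrica 79, 1785--1821.
\item Bhatia, R., Davis, C., 2000. A better bound on the variance. American Mathematical Monthly 107, 353--357.
\item Bollinger, C.~R., 1996. Bounding mean regressions when a binary regressor is mismeasured. Journal of Econometrics 73, 387--399.
\item DiTraglia, F.~J., Garc\'ia-Jimeno, C., 2019. Identifying the effect of a mis-classified, binary, endogenous regressor. Journal of Econometrics 209, 376--390.
\item DiTraglia, F.~J., Garc\'ia-Jimeno, C., 2021. A framework for eliciting, incorporating, and disciplining identification beliefs in linear models. Journal of Business \& Economic Statistics 39, 1038--1053. We refer to the arXiv version of November 2020.
\item Ekeland, I., Galichon, A., Henry, M., 2010. Optimal transportation and the falsifiability of incompletely specified economic models. Economic Theory 42, 355--374.
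\item Fankhauser, M., Peled, G., 2026. Sharp identification for regressions with interval-observed and missing covariates. arXiv:2611.03345.
\item Frazis, H., Loewenstein, M.~A., 2003. Estimating linear regressions with mismeasured, possibly endogenous, binary explanatory variables. Journal of Econometrics 117, 151--178.
\item Klepper, S., Leamer, E.~E., 1984. Consistent sets of estimates for regressions with errors in all variables. Econometrica 52, 163--184.
\item Li, L., 2026. Identification and counterfactual analysis in incomplete models with support and moment restrictions. arXiv:2603.07722.
\item Masten, M.~A., Poirier, A., 2021. Salvaging falsified instrumental variable models. Econometrica 89, 1449--1469.
\item Pag\`es, G., Wilbertz, B., 2012. Intrinsic stationarity for vector quantization: Foundation of dual quantization. SIAM Journal on Numerical Analysis 50, 747--780.
\item Schennach, S.~M., 2014. Entropic latent variable integration via simulation. Econometrica 82, 345--385.
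\item Small, D.~S., 2007. Sensitivity analysis for instrumental variables regression with overidentifying restrictions. Journal of the American Statistical Association 102, 1049--1058.
\end{list}
\end{small}

\appendix
\section{Proofs}

We write $\lambda=1+\psi$, $\chi=T-\That$ and $q=\E T^2-\sigma^2$. All randomization uses fresh independent random variables.

\paragraph{Rounding.} Let $A\subseteq\R$ be closed and non-empty. For $t$ in the convex hull of $A$, let $t^-\le t\le t^+$ be the nearest points of $A$ on either side, and put $g_A(t)=(t-t^-)(t^+-t)$. Outside the convex hull put $g_A=\infty$. To \emph{round $t$ to $A$} is to draw from the law on $\{t^-,t^+\}$ with mean $t$. This law has variance $g_A(t)$. Rounding a random variable preserves its inner products with the observables.

Every $a\in A$ satisfies $(a-t^-)(a-t^+)\ge0$, so every law on $A$ with mean $t$ has variance at least $g_A(t)$. Hence
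\[
f_A(t)=t^2+g_A(t)
\]
is the least second moment of a law on $A$ with mean $t$. Mixing such laws shows that $f_A$ is convex. It is also lower semicontinuous, because $g_A$ is non-negative, vanishes on $A$, and is continuous on the open complement of $A$.

\begin{proof}[Proof of Proposition \ref{pro:reduce}]
Take a signal $V\in\tau+\lambda S$ with $\lambda>0$ and noise variance $s_{22}(1-\kappa)$, and take any $\beta$. Put $T^*=(V-\tau)/\lambda$ and $w=T-V$. Define $(\boldsymbol\gamma,u)$ by projecting $y-\beta T^*$ on $\bx$, and $(\boldsymbol\pi,\boldsymbol\eta,v)$ by projecting $T^*$ on $(z,\bx)$. Every structure that satisfies the assumptions arises in this way.

The variable $\widetilde\xi=\xi-w=\lambda\xi^*$ has variance $\kappa s_{22}$, and it has the same covariances with $(\varepsilon,\zeta)$ as $\xi$. Thus $\lambda\boldsymbol\pi=\Var(\zeta)^{-1}\Cov(\zeta,\xi)\ne0$. In particular $T^*$ is not constant, and $(\tau,\lambda)$ are the projection coefficients in \eqref{eq:T}. All the assumptions therefore hold, except possibly Assumption \ref{a:model}(iv).

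Since $u=\varepsilon-\beta\xi^*$ and $v=\xi^*-\boldsymbol\pi'\zeta$, the vector $(u,v,\zeta)$ is an invertible linear function of $(\varepsilon,\widetilde\xi,\zeta)$. The residual from projecting $\widetilde\xi$ on $(\varepsilon,\zeta)$ is $\chi-w=V-\That$. Because $\E[\chi w]=\E w^2$,
\begin{equation}\label{eq:gap}
\E(V-\That)^2=\E\chi^2-\E w^2=s_{22}(\kappa-L).
\end{equation}
So Assumption \ref{a:model}(iv) holds if and only if $\kappa>L$.

Suppose that $\kappa>L$. Write $\varepsilon=b\widetilde\xi+e$ with $e$ orthogonal to $\widetilde\xi$. Then
\[
b=\frac{r_{12}}{\kappa}\sqrt{\frac{s_{11}}{s_{22}}},\qquad \Var(e)=\frac{s_{11}(\kappa-r_{12}^2)}{\kappa}>0,\qquad u=(b-\beta/\lambda)\widetilde\xi+e.
\]
It follows that
\[
\frac{\rho_{u\xi^*}}{(1-\rho_{u\xi^*}^2)^{1/2}}=(b-\beta/\lambda)\left[\frac{\kappa s_{22}}{\Var(e)}\right]^{1/2}.
\]
This is a bijection between $\beta\in\R$ and $\rho_{u\xi^*}\in(-1,1)$, and it rearranges to \eqref{eq:beta}. Finally,
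\[
\rho_{u\zeta}=\rho_{u\xi^*}\Cor(\widetilde\xi,\zeta)+(1-\rho_{u\xi^*}^2)^{1/2}\Cor(e,\zeta),
\]
where $\Cor(\widetilde\xi,\zeta)=r_{23}/\sqrt\kappa$ and $\Cor(e,\zeta)=(\kappa r_{13}-r_{12}r_{23})/[\kappa(\kappa-r_{12}^2)]^{1/2}$. This is \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:exist}]
Expanding the square shows that the right side of \eqref{eq:dist} equals
\begin{equation}\label{eq:rhs}
\E U^2-2\E[Th]+(1-2c)q .
\end{equation}
If $V\in A$ is a signal, then \eqref{eq:rhs} equals $\E(U-V)^2$, which gives \eqref{eq:dist}. Also $V$ has mean $\mu$ and variance $\Var(T)-\sigma^2>0$, so $\underline a<\mu<\overline a$. When both endpoints are finite, $\E[(V-\underline a)(\overline a-V)]\ge0$ gives the rest of \eqref{eq:range}. We prove the converse in three steps.

\emph{Step 1: a conditional mean.} Let $\Pi$ be the orthogonal projection of $L^2(P)$ on $\cH$, and define
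\[
\mathcal D=\big\{(\Pi m,\ \E[mT],\ r):\ m\in L^2(P),\ \E f_A(m)\le r\big\}\subseteq\cH\times\R^2 .
\]
This set is non-empty and convex. To see that it is closed, take a convergent sequence in $\mathcal D$. The corresponding $m_n$ satisfy $\E m_n^2\le r_n$, so a subsequence converges weakly. The functional $m\mapsto\E f_A(m)$ is convex, and it is lower semicontinuous in norm by Fatou's lemma. It is therefore weakly lower semicontinuous, and the limit of the sequence lies in $\mathcal D$.

Suppose that $(\Pi T,q,q)\notin\mathcal D$. By strict separation there are $h\in\cH$ and $c,d\in\R$ such that, with $U=h+cT$,
\[
\inf\big\{dr-2\E[mU]:\ \E f_A(m)\le r\big\}>dq-2\E[Th]-2cq .
\]
Since $r$ can be increased freely, $d\ge0$. Since $r\ge0$, the inequality survives a small increase in $d$. After rescaling we may thus take $d=1$.

Now let $m$ be the point of $A$ nearest to $U$, taking the smaller one in case of a tie. Then $m\in L^2(P)$, and we may take $r=\E m^2$. This gives
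\[
\E\,\dist(U,A)^2-\E U^2>-2\E[Th]+(1-2c)q,
\]
which contradicts \eqref{eq:dist} in view of \eqref{eq:rhs}. Hence there is an $m\in L^2(P)$ with
\[
\Pi m=\Pi T,\qquad \E[mT]=q,\qquad \E f_A(m)\le q .
\]
In particular $\E m=\mu$, and $m$ lies in the convex hull of $A$ almost surely.

\emph{Step 2: two roundings.} Let $V_0$ be the rounding of $m$ to $A$, so that $\E V_0^2\le q$. We construct a second rounding $V_1\in A$ of $m$ with $q\le\E V_1^2<\infty$.

If $A$ is bounded, round $m$ to $\{\underline a,\overline a\}$. Then $\E V_1^2=\mu^2+(\mu-\underline a)(\overline a-\mu)\ge q$ by \eqref{eq:range}.

If $A$ is unbounded above, choose $a_0\in A$ with $a_0<\mu$, so that $\Pp(m>a_0)>0$. For $a_1\in A$ with $a_1>a_0$, round $m$ to $A\setminus(a_0,a_1)$. This differs from rounding to $A$ only when $a_0<m<a_1$, so the second moment is finite. It is at least $\E[(m-a_0)_+(a_1-m)_+]$, which exceeds $q$ for large $a_1$. The case of $A$ unbounded below is symmetric.

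\emph{Step 3: mixing.} Let $V$ equal $V_0$ or $V_1$ according to an independent coin, with the probability chosen so that $\E V^2=q$. Then $V\in A$, and its conditional mean given the observables is $m$. So \eqref{eq:signal} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\kappa\in(L,1]$, then $0\le s_{22}(1-\kappa)<\Var(T)$. Apply Propositions \ref{pro:reduce} and \ref{pro:exist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scale}]
Any signal satisfies $\Cov(V,\That)=\Var(\That)>0$, and hence $\Var(\That)\le\Var(V)\le\Var(T)$. For (i), combine this with $\Var(V)\le\lambda^2(\sup S-\inf S)^2/4$.

For (ii), suppose that distinct points of $S$ are at least $\delta$ apart. Let $(V',\That')$ be an independent copy of $(V,\That)$. Markov's inequality gives $\Pp(V\ne V')\le2\Var(T)/(\lambda\delta)^2$. By the Cauchy--Schwarz inequality,
\[
4\Var(\That)^2=\big(\E[(V-V')(\That-\That')]\big)^2\le2\Var(T)\,\E\big[(\That-\That')^2\mathbf 1\{V\ne V'\}\big].
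\]
The law of $\That-\That'$ is fixed and square-integrable. So the right side tends to zero as $\lambda\to\infty$, uniformly over signals, and $\lambda$ must be bounded.

For (iii), let $T$ take the values $t_0<t_1$. The variable $V=T$ is a signal with $\kappa=1$. Therefore $(t_1-t_0)/(s'-s)\in\mathcal L$ for all $s<s'$ in $S$.

For (iv), note that $\Cov(u,\zeta)=\Cov(\varepsilon,\zeta)-(\beta/\lambda)\Cov(\xi,\zeta)$. By the proof of Proposition \ref{pro:reduce}, every $\beta$ can be paired with every admissible signal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Let $\alpha\in[0,p)\times[0,1-p)$, and put $a=\alpha_0$, $b=1-\alpha_1$, $A=\{a,b\}$ and $\sigma^2=\sigma^2(\alpha)$. The variance bound in \eqref{eq:range} holds with equality, and $q=(a+b)p-ab$. By \eqref{eq:rhs}, inequality \eqref{eq:dist} can be written as
\[
\E\max_{t\in A}(2tU-t^2)\ge2\big(\E[UT]-c\sigma^2\big)-q .
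\]
For $t\in A$ we have $t^2=(a+b)t-ab$. Substitute this and rename $2U-(a+b)$ as $U$, and $2c$ as $c$. The family of inequalities becomes
\[
\E[bU_+-aU_-]\ge\E[UT]-c\sigma^2,
\]
which is \eqref{eq:binary}. Let $\overline\cA$ be the set of $\alpha\in[0,p)\times[0,1-p)$ that satisfy \eqref{eq:binary}. By Proposition \ref{pro:exist}, it is the set of $\alpha$ for which a signal with values in $\{\alpha_0,1-\alpha_1\}$ exists. By Proposition \ref{pro:reduce}, $\cA=\overline\cA\cap\cA_0$.

(i) The signal $V=T$ shows that $0\in\cA$. Let $0\ne\alpha\in\overline\cA$ have signal $V$, and let $\theta\in[0,1]$. The function $\theta\mapsto\sigma^2(\theta\alpha)$ is increasing, concave and zero at the origin. Hence $t=\sigma^2(\theta\alpha)/\sigma^2(\alpha)$ lies in $[\theta,1]$, and
\[
(1-t)T+tV\in[t\alpha_0,\,1-t\alpha_1]\subseteq[\theta\alpha_0,\,1-\theta\alpha_1].
\]
Round this variable to $\{\theta\alpha_0,1-\theta\alpha_1\}$ to obtain $V'$. Then $\E[V'h]=\E[Th]$ for $h\in\cH$, and $\E[V'T]=p-t\sigma^2(\alpha)=p-\sigma^2(\theta\alpha)$. Since $V'$ has two values and mean $p$,
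\[
\E V'^2=p^2+(p-\theta\alpha_0)(1-p-\theta\alpha_1)=p-\sigma^2(\theta\alpha).
\]
So $\theta\alpha\in\overline\cA$. The set $\cA_0$ is also star-shaped, which proves (i).

(ii) The outer boundary of $\cA_0$ is the arc on which $(p-\alpha_0)(1-p-\alpha_1)=\Var(\That)$. Because $0<\Var(\That)<p(1-p)$, it has infinitely many points with positive coordinates. On this arc $\kappa=L$, so \eqref{eq:quant} requires $\That\in\{\alpha_0,1-\alpha_1\}$ almost surely. As $\That$ is not constant, this holds at no more than one point. At any other point, \eqref{eq:quant} fails throughout a neighborhood by continuity, and that neighborhood meets the interior of $\cA_0$.
\end{proof}

A \emph{copy} of $S$ is a set $\tau+\lambda S$ with $\lambda>0$. The next lemma shows that, when the copy is free, one equality in \eqref{eq:signal} can be relaxed.

\begin{lem}\label{lem:relax}
Let $\kappa\in(L,1]$ and $\sigma^2=s_{22}(1-\kappa)$. Then $\kappa\in\cK$ if and only if some $V$ with values in a copy of $S$ satisfies $\E[Vh]=\E[Th]$ for all $h\in\cH$, $\E[VT]=q$ and $\E V^2\le q$.
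\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, note that $\Cov(V,T)=q-\mu^2>0$, so $\theta=[\Var(V)/(q-\mu^2)]^{1/2}$ lies in $(0,1]$. Let $V'$ equal $V$ with probability $\theta$, and otherwise an independent draw from the law of $V$. Then $\mu+(V'-\mu)/\theta$ takes values in a copy of $S$. It has the same mean as $V$, the same covariances with the observables, and variance $q-\mu^2$. It is therefore a signal, and Proposition \ref{pro:reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(a)]
The signal $V=T$ gives $1\in\cK$. Let $\kappa\in(L,1)$, and put $t=(\kappa-L)/(1-L)$ and $m_0=\That+t\chi$. Then $T-m_0$ is orthogonal to $\cH_0$, and
\[
\E[m_0T]=q,\qquad \E m_0^2=q-t(1-t)\E\chi^2<q .
\]
Let $\Pi_1$ be the projection on the finite-dimensional space $\cH_0+\R T$. Bounded functions are dense in $L^2(P)$, so $\Pi_1$ maps them onto this space. It therefore has a linear right inverse $R$ whose values are bounded functions. If bounded $m_n$ converge to $m_0$, then $m_n+R\Pi_1(m_0-m_n)$ is bounded, converges to $m_0$, and has the same projection as $m_0$. So there is a bounded $m$ with $\Pi_1m=\Pi_1m_0$ and $\E m^2<q$.

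Choose $b$ with $|m|\le b$, and let $\epsilon\in(0,1)$. Since $S$ is not porous, some copy $A$ of $S$ meets every open subinterval of $[-b-1,b+1]$ of length $\epsilon$. Then $g_A(m)\le\epsilon^2$. For small $\epsilon$, the rounding of $m$ to $A$ satisfies the conditions of Lemma \ref{lem:relax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(b)]
We may take $S=\{0,1\}$. Consider the set $\overline\cA$ from the proof of Theorem \ref{thm:binary}. Its points satisfy $(p-\alpha_0)(1-p-\alpha_1)\ge\Var(\That)>0$, and \eqref{eq:binary} is continuous in $\alpha$. So $\overline\cA$ is compact. It is also star-shaped. Its image under $\alpha\mapsto1-\sigma^2(\alpha)/s_{22}$ is thus an interval $[L_2,1]$ with $L_2\ge L$, and $\cK=[L_2,1]\cap(L,1]$.

By \eqref{eq:gap}, the only possible signal with $\kappa=L$ is $\That$, and $\That$ is a signal because $\cH=\cH_0$. Any two-valued signal $V$ satisfies $\E[T|V]=V$, so its values have the form $\alpha_0,1-\alpha_1$. Hence $L_2=L$ if and only if $\That$ takes two values.
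\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}(c)]
We choose a copy of $S$ that fits a fine grid almost as well as possible. We then use one of its gaps to build $P$.

\emph{Step 1: a nearly optimal copy.} Let $\delta\le1$ be a porosity constant for $S$. Fix an integer $N\ge3/\delta$ and the grid $t_i=i/N$, $i=0,\dots,N$. Put $J(A)=\sum_ig_A(t_i)$, and let $J_*$ be the infimum of $J$ over all copies of $S$.

Since $S$ has three points, some copy contains $0$, $1$ and a point between them. Hence $J_*<\sum_it_i(1-t_i)$, and we can fix $\eta\in(0,\delta]$ with
\begin{equation}\label{eq:eta}
\sum_i(t_i-\eta)_+(1-\eta-t_i)_+>J_*+\eta .
\end{equation}
Put $\bar n=(N+1)(1+1/\eta)$ and $\epsilon=\min\{\eta,\delta^2/(20\bar n)\}$. Choose a copy $B$ with $J(B)<J_*+\epsilon$. Its convex hull contains $[0,1]$.

The set $B$ misses an open subinterval of $[0,1]$ of length $\delta$. The closed middle third of this subinterval contains a grid point $t\in(0,1)$. Its neighbors $t^-<t<t^+$ in $B$ satisfy $t^+-t^-\ge\delta$ and $g_B(t)\ge\delta^2/9$. By \eqref{eq:eta}, we cannot have both $t^-\le\eta$ and $t^+\ge1-\eta$. The claim is unchanged if $S$ is replaced by $-S$, so after reflecting about $1/2$ we may assume that $t^+<1-\eta$. Then $B$ has a point at distance at least $\eta$ on each side of $t^+$.

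\emph{Step 2: a measure on $B$.} For each of the $N$ grid points other than $t$, take the law of its rounding to $B$. Let $\nu_0$ be the sum of these laws. It has an atom at or below $0$ and an atom at or above $1$, and $|\int(a-t^+)\,d\nu_0(a)|\le N$. Add mass at most $(N+1)/\eta$ at one of the two points found in Step 1, to obtain a finitely supported measure $\nu$ on $B$ with
\[
\int(a-t^+)\,d\nu(a)=(t^+-t)/2 .
\]
Let $n-1$ be the total mass of $\nu$, so that $n\le\bar n$.

Let $A$ be any copy of $S$, and let $R_i$ be the rounding of $t_i$ to $B$. Convexity gives $\E f_A(R_i)\ge f_A(t_i)$, while $\E R_i^2=t_i^2+g_B(t_i)$. So $\E g_A(R_i)\ge g_A(t_i)-g_B(t_i)$. Summing over $t_i\ne t$ yields
\begin{equation}\label{eq:key}
\int g_A\,d\nu+g_A(t)\ \ge\ J(A)-J(B)+g_B(t)\ \ge\ g_B(t)-\epsilon .
\end{equation}

\emph{Step 3: the data.} Let $\omega$ be a random state. It equals an atom $a$ of $\nu$ with probability $\nu(\{a\})/n$, and an extra state $\omega_0$ with probability $1/n$. Set $T(a)=a$ and $T(\omega_0)=t^-$. Then $T\in B$. An affine change of units puts $T$ in $S$ without affecting $\cK$.

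Let $e=\mathbf 1\{\omega=\omega_0\}-1/n$, so that $\E e^2=(n-1)/n^2$. Let $\cH_1$ be the space of functions of $\omega$ that are orthogonal to $e$. It contains the constants. The residual from projecting $T$ on $\cH_1$ is $-De$, where
\[
D=\E[T|\omega\ne\omega_0]-t^-=t^+-t^-+\frac{t^+-t}{2(n-1)} .
\]
Put $z=T+De\in\cH_1$, which is not constant because $\nu$ has at least two atoms. Let $\bx$ be a basis, including the constant, of $\{h\in\cH_1:\Cov(h,z)=0\}$. Let $y$ be standard normal and independent of $\omega$. Then $\cH_0=\cH_1+\R y$, $\That=z$ and $\chi=-De$. Also $\varepsilon=y$, $\zeta=z-\mu$ and $\xi=\zeta+\chi$, so $P$ is regular. Finally, $\omega$ is a function of the observables, since $\cH_1+\R T$ contains every function of $\omega$.

\emph{Step 4: a gap in $\cK$.} For $\theta\in[0,D)$ put
\[
m_\theta=T+\theta e,\qquad \sigma_\theta^2=\theta D\,\E e^2,\qquad q_\theta=\E T^2-\sigma_\theta^2,\qquad \kappa_\theta=1-\sigma_\theta^2/s_{22}.
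\]
Then $\kappa_\theta\in(L,1]$, and $\kappa_\theta$ is strictly decreasing in $\theta$. The difference $T-m_\theta$ is orthogonal to $\cH_0$, and
\[
\E[m_\theta T]=q_\theta,\qquad q_\theta-\E m_\theta^2=\theta(D-\theta)(n-1)/n^2\ge0 .
\]
The variable $m_\theta+\theta/n$ equals $a$ in state $a$, and $t^-+\theta$ in state $\omega_0$. For $\theta=0$ and $\theta=t^+-t^-$ it takes values in $B$. By Lemma \ref{lem:relax}, $\kappa_\theta\in\cK$ for both of these values.

Now take the intermediate value $\theta=t-t^-$, and suppose that $\kappa_\theta\in\cK$. Let $V$ be a corresponding signal, and let $A$ be a copy of $S$ that contains the values of $V+\theta/n$. The function $T-\E[V|\omega]$ is orthogonal to $\cH_1$, so it is a multiple of $e$. The condition $\E[VT]=q_\theta$ then forces $\E[V|\omega]=m_\theta$. Therefore
\[
\int g_A\,d\nu+g_A(t)\le n\,\E\Var(V|\omega)=\theta(D-\theta)\frac{n-1}{n}=g_B(t)\Big(1-\frac1{2n}\Big).
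\]
Together with \eqref{eq:key}, this gives $\epsilon\ge g_B(t)/(2n)\ge\delta^2/(18\bar n)$, contrary to the choice of $\epsilon$. So $\cK$ is not an interval.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:normal}]
After an invertible affine transformation, the non-constant components of $(y,z,\bx)$ become $(\Delta T+N_1,N_2,\dots)$. Here the $N_j$ are independent standard normals, independent of $T$. The pair $\alpha$ fixes the joint law of $(T,T^*)$, with
\[
e_1\equiv\Pp(T^*=0|T=1)=\frac{\alpha_0(1-p^*)}{p},\qquad e_0\equiv\Pp(T^*=1|T=0)=\frac{\alpha_1p^*}{1-p}.
\]
Under this law $w=T-\alpha_0-\lambda T^*$ is orthogonal to $(1,T^*)$, and $\E[wT]=\sigma^2(\alpha)$. Assumption \ref{a:nondiff} thus reads
\[
\lambda\,\E[T^*N_1]=\Delta\sigma^2(\alpha),\qquad \E[T^*N_j]=0\quad(j>1).
\]
By the Neyman--Pearson lemma, the largest possible value of $\E[T^*N_1]$ is $pI(e_1)+(1-p)I(e_0)$. It is attained by thresholding $N_1$ within each value of $T$. Mixing this rule with one that ignores $N_1$ attains every value between zero and the maximum, and keeps $\E[T^*N_j]=0$ for $j>1$. The condition $\kappa>L$ follows from \eqref{eq:gap}, because $\That$ is continuously distributed.
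\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:vector}]
Argue as for Proposition \ref{pro:reduce}, using $\Var(V-\That)=\Sigma_\chi-\Sigma_w$. A parameter value is in the sharp set if and only if $0\preceq\Sigma_w\prec\Sigma_\chi$ and some $V\in A$ satisfies
\begin{equation}\label{eq:vsignal}
\E[Vh]=\E[Th]\ \text{ for all }h\in\cH_0,\qquad \E[VT']=\E[VV']=Q .
\end{equation}
Evaluating the expression in braces in \eqref{eq:vector} at $a=V$ proves necessity for every $S$.

For sufficiency, first ignore the support. Let $V^0=T-\Sigma_w\Sigma_\chi^{-1}\chi-N$, where $N$ is an independent centered normal vector with covariance $\Sigma_w-\Sigma_w\Sigma_\chi^{-1}\Sigma_w\succeq0$. Then $V^0$ satisfies \eqref{eq:vsignal}. Split $\Lambda^{-1}(V^0-\tau)$ into its first $j$ coordinates $X_1$ and the rest $X_2$. Let $G$ be the vector of all observables.

Apply \eqref{eq:vector} to quadratic expressions that involve $a$ only through the first $j$ coordinates of $\Lambda^{-1}(a-\tau)$. For all conformable $B$ and $M$ we obtain
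\[
\E\max_{s\in K}\{s'BG+s'Ms\}\ge\E[X_1'BG+X_1'MX_1].
\]
The left side is the support function of the set of pairs $(\E[YG'],\E[YY'])$ over random vectors $Y\in K$. This set is convex by mixing. It is compact because the possible laws of $(Y,G)$ form a weakly compact set on which $YG'$ is uniformly integrable. As in Beresteanu, Molchanov and Molinari (2011), it follows that for some $Y_1\in K$, the vector $(Y_1,G)$ has the same second moments as $(X_1,G)$.

Let $X_2=B_1X_1+B_2G+R$ be the projection of $X_2$ on $(X_1,G)$. Put $Y_2=B_1Y_1+B_2G+R'$, where $R'$ is an independent centered normal vector with the covariance of $R$. Then $(Y_1,Y_2,G)$ has the same second moments as $(X_1,X_2,G)$. So $V=\tau+\Lambda(Y_1',Y_2')'$ lies in $A$ and satisfies \eqref{eq:vsignal}.

For the last claim, let $\bx=1$ and let $y,z,N_1,N_2$ be independent. Take $y$ standard normal, $z$ uniform on $\{0,1\}$, and $N_1,N_2$ uniform on $\{-1,1\}$. Put $T=(1-z+N_1,\ z+N_2)'$, so that $\Sigma_\chi$ is the identity matrix. Take $\tau=0$, let $\Lambda$ be the identity, and set
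\[
\Sigma_w=\begin{pmatrix}0.8&-0.1\\-0.1&0.8\end{pmatrix},\qquad\text{so that}\qquad Q=\begin{pmatrix}0.7&0.1\\0.1&0.7\end{pmatrix}.
\]
Then $0\prec\Sigma_w\prec\Sigma_\chi$. The non-negative vector
\[
V=\Big((1-z)\big[1+\tfrac{2N_1+N_2}{5}\big],\ \ z\big[1+\tfrac{N_1+2N_2}{5}\big]\Big)'
\]
satisfies \eqref{eq:vsignal}, except that every entry of $\E[VV']$ is too small by $0.1$. Replace $V$ by $(n,n)'$ on an independent event of probability $1/(10n^2)$. As $n\to\infty$ all the moments converge to those in \eqref{eq:vsignal}, so \eqref{eq:vector} holds.

However, any non-negative solution of \eqref{eq:vsignal} would have $\E[V_1z]=\E[V_2(1-z)]=0$. This forces $V_1V_2=0$ almost surely, which contradicts $Q_{12}=0.1$.
\end{proof}

\end{document}
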